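# Interpreting OLS Estimands for Any Treatment: Convex Weights and the Limits of Weight Reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Słoczyński (2022) shows that the OLS coefficient on a binary treatment is a convex combination of two group-specific parameters, with weights that tend to favor the smaller group. I extend this theorem to multivalued, continuous, and vector treatments without adding assumptions. The coefficient is a convex combination, over baseline treatments, of contrasts between group-specific effects. I then drop the assumption that potential outcomes are linear in the propensity score. The same weights are the unique minimax weights for the true causal effects, and I find their exact worst-case error and the conditions under which it is zero. Finally, I determine how the weights can respond to group sizes. Weight reversal is guaranteed if propensity odds vary by a factor of at most $17+12\sqrt2$, and it can fail for any larger factor.

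## I. Introduction

A common way to study a treatment $d$ is to apply ordinary least squares (OLS) to

$$y=\alpha+\tau D_1+D_{-1}\lambda+X\beta+\varepsilon. \tag{1}$$

Here $y$ is the outcome, $X$ is a row vector of $K$ controls, and $D=(D_1,D_{-1})$ is a row vector of functions of $d$. For example, $D$ may be one indicator, a set of indicators for several arms, or a dose. The specification is additive, although treatment effects usually vary with $X$.

For binary $d$, Słoczyński (2022, Theorem 1) proves that $\tau$ is a convex combination of two descriptive parameters, one for each group. They equal the average effects on the treated (ATT) and untreated (ATU) if treatment is ignorable and both potential outcomes are linear in the fitted propensity score. The weight on each group's effect involves the share of the *other* group, a pattern known as weight reversal.

Later work shows that other treatments are harder. With several arms, $\tau$ depends on the effects of the other arms through weights of both signs (Goldsmith-Pinkham, Hull, and Kolesár, 2024). Without linear outcomes, the known brackets in terms of ATT and ATU concern binary treatments and restrict how effects covary with the propensity score (Humphreys, 2025; Tian, Yang, and Ding, 2026).

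This paper strengthens Słoczyński's theorem in three ways.

First, the theorem holds for every treatment (Theorem 1). Each value $g$ of $d$ can serve as a baseline against which all groups are compared, and each baseline yields a parameter $\tau_g$. The OLS estimand is a convex combination of these parameters. The weight on $g$ is proportional to the size of group $g$ times the variance, in that group, of one index of the controls.

Second, the weights remain optimal when outcomes are not linear in that index (Theorem 2). I compute the exact worst-case error of every weighting of the true causal parameters, and the weights of Theorem 1 are its unique minimizer. Weights that depend on the potential outcomes cannot lower this worst case. This gives a necessary and sufficient condition for a causal convex combination to exist for all outcomes.

Third, I determine when weight reversal holds (Theorem 3). Suppose that group sizes change while the distribution of $X$ in each group stays fixed. One inequality describes all possible responses of the weights, for any number of arms. The weight on the treated group's effect can in fact *rise* with its size. A sharp overlap condition rules this out.

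Section II gives an example and the results. Section III works through two numerical applications, which show that the natural stronger statements are false. Section IV concludes, and the appendices contain the proofs. All results concern population parameters.

## II. A General Weighted Average Interpretation of OLS

### A. Leading Example

Consider sixteen equally likely units, three arms, and one binary control $x$.

| Arm | Units with $x=0$ | Units with $x=1$ | Share |
|---|---|---|---|
| 0 | 6 | 2 | 1/2 |
| 1 | 1 | 3 | 1/4 |
| 2 | 3 | 1 | 1/4 |

Let the potential outcomes be $y(0)=0$, $y(1)=4x$, and $y(2)=16x$. The average effect of arm 1 relative to arm 0 is 3 in group 1 and 1 in the other two groups. Yet a regression of $y$ on $x$ and indicators for arms 1 and 2 gives arm 1 a coefficient of $1/2$.

To account for this number, fix a baseline arm $g$. Compute the average gain of group 1 from its own treatment relative to $g$, and subtract the corresponding gain of group 0. The results for $g=0,1,2$ are $3$, $1$, and $-5$, and

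$$\tfrac12=\tfrac12\cdot3+\tfrac14\cdot1+\tfrac14\cdot(-5).$$

Each baseline is weighted by its share, because $x$ has the same variance in every arm. Baseline 0 measures the effect on group 1, and baseline 1 measures the effect on group 0. This is the source of weight reversal. Baseline 2 gives an indirect comparison.

### B. Main Result

Let $d$ take values in a Euclidean space, and let $\tau$ be the coefficient on $D_1$ in the linear projection of $y$ on $(1,D,X)$.

**Assumption 1.** The variables $y$, $D$, and $X$ have finite second moments, and $(D,X)$ has a nonsingular covariance matrix.

Let $\tilde D_1$ be the residual from projecting $D_1$ on $(1,D_{-1},X)$, and put $\psi=\tilde D_1/\mathrm E(\tilde D_1^2)$. By the Frisch–Waugh theorem,

$$\tau=\mathrm E(\psi y),\qquad \mathrm E(\psi D_1)=1,\qquad \mathrm E[\psi\,(1,D_{-1},X)]=0. \tag{2}$$

Collect the terms of $\psi$ that involve the controls, so that

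$$\psi=h(d)-z,\qquad z=Xb.$$

I call $z$ the *index*. If $D=d$ is scalar, $z$ is an increasing affine function of $p(X)$, the linear projection of $d$ on $(1,X)$. Define

$$c_g=\mathrm E(\psi\mid d=g),\quad m_g=\mathrm E(z\mid d=g),\quad v_g=\mathrm{Var}(z\mid d=g),\quad M^2=\mathrm E(v_d).$$

**Assumption 2.** $M^2>0$.

If this fails, then $\psi=c_d$ and $\tau$ is simply a contrast of the group means of $y$.

Let $\alpha_g+\gamma_gz$ be the linear projection of $y$ on $(1,z)$ in group $g$, with $\gamma_g=0$ if $v_g=0$. The average partial linear effect on group $a$ of its own treatment, relative to baseline $g$, is

$$\theta(a,g)=\mathrm E(y\mid d=a)-\alpha_g-\gamma_gm_a.$$

For each fixed $g$, put

$$\tau_g=\mathrm E[c_d\,\theta(d,g)]. \tag{3}$$

This is the coefficient that regression (1) would return if each outcome were replaced by the group effect $\theta(d,g)$. Below, $G$ denotes a random baseline with the same distribution as $d$, and $\rho_g=\mathrm P(d=g)$.

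**Theorem 1 (Weighted Average Interpretation for Any Treatment).** *Under Assumptions 1 and 2,*

$$\tau=\mathrm E(\omega_G\,\tau_G),\qquad \omega_g=v_g/M^2,$$

*where $\omega_g\ge0$ and $\mathrm E(\omega_G)=1$. In particular, if $d$ takes finitely many values, then*

$$\tau=\sum_g\pi_g\tau_g,\qquad \pi_g=\frac{\rho_g\mathrm{Var}(z\mid d=g)}{\sum_a\rho_a\mathrm{Var}(z\mid d=a)}.$$

*Proof.* See appendix A. ∎

Three cases illustrate the result.

*Several arms.* In the *indicator case*, there are $J$ arms, $D$ contains indicators for all arms except $k$, and $D_1$ indicates arm $j$. By (2), $\rho_gc_g$ equals $1$ for $g=j$, equals $-1$ for $g=k$, and is zero otherwise. Hence

$$\tau_g=\theta(j,g)-\theta(k,g).$$

Thus $\tau_k$ is the effect of $j$ relative to $k$ on group $j$, and $\tau_j$ is the same effect on group $k$. The remaining weight, $1-\pi_j-\pi_k$, goes to indirect comparisons and can be computed without outcome data. Write

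$$\Sigma_g=\mathrm{Var}(X\mid d=g),\quad S=\sum_g\rho_g\Sigma_g,\quad \Delta^\top=\mathrm E(X\mid d=j)-\mathrm E(X\mid d=k).$$

Appendix A shows that

$$b=S^{-1}\Delta,\qquad M^2=\Delta^\top S^{-1}\Delta,\qquad \pi_g=\rho_g\,b^\top\Sigma_gb/M^2. \tag{4}$$

So $z$ is Fisher's discriminant for arms $j$ and $k$, and $M$ is the Mahalanobis distance between them.

*Two arms.* Take $J=2$, $j=1$, and $k=0$. Then $\tau_0$, $\tau_1$, $\pi_0$, and $\pi_1$ are Słoczyński's $\tau_{APLE,1}$, $\tau_{APLE,0}$, $w_1$, and $w_0$, and Theorem 1 reduces to his theorem.

*A dose.* If $D=d$ is scalar, then $\mathrm E(c_d)=0$ and $\mathrm E(c_dd)=1$, so $\tau_g$ is a slope of the curve $a\mapsto\theta(a,g)$. It is the simple regression slope when $m_a$ is affine in $a$.

### C. Causal Interpretation

Let $y(g)$ be the potential outcomes, assumed square integrable, with $y=y(d)$. The causal counterpart of $\theta(a,g)$ is the effect on the treated, $\mathrm E[y-y(g)\mid d=a]$. The counterpart of $\tau_g$ is

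$$T_g=\mathrm E\{c_d\,[y-y(g)]\}.$$

For a binary treatment, $T_0=\mathrm{ATT}$ and $T_1=\mathrm{ATU}$.

**Assumption 3 (Mean Ignorability).** For a jointly measurable function $\mu_g(x)$, we have $\mathrm E[y(g)\mid X,d]=\mu_g(X)$ for every $g$, and $\mathrm E(y\mid X,d)=\mu_d(X)$.

**Assumption 4.** The map $g\mapsto\mu_g(X)$ is square integrable, with values in a subspace $\mathcal V$ of $L^2$, where either

(i) $\mathcal V$ consists of the affine functions of $X$; or

(ii) $\mathrm E(D\mid X)$ is affine in $X$, and $\mathcal V$ consists of all square-integrable functions of $X$.

If $d$ takes infinitely many values, the distributions of $X$ given $d=g$ also have densities, relative to the distribution of $X$, that lie between two positive constants.

Case (i) places no functional form on assignment, and case (ii) places none on outcomes. These are the usual alternative conditions for the absence of omitted variable bias (Goldsmith-Pinkham et al., 2024). Słoczyński's causal interpretation instead requires each $\mu_g$ to be affine in the single variable $z$.

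To measure heterogeneity, give $\mathcal V$ the within-group inner product $\langle u_1,u_2\rangle=\mathrm E[\mathrm{Cov}(u_1,u_2\mid d)]$, with norm $\|\cdot\|$. For independent baselines $G$ and $G^*$, let

$$H^2=\tfrac12\mathrm E\|\mu_G-\mu_{G^*}\|^2,\qquad H_\perp^2=\tfrac12\mathrm E\min_{t\in\mathbb R}\|\mu_G-\mu_{G^*}-tz\|^2.$$

Thus $H$ measures the dispersion of conditional treatment effects, and $H_\perp\le H$ measures the part that is not linear in the index. Define $r_g\in\mathcal V$ and $\Gamma\ge0$ by

$$\langle r_g,u\rangle=\mathrm{Cov}(z,u\mid d=g)-\omega_g\langle z,u\rangle\ \text{ for all }u\in\mathcal V,\qquad \Gamma^2=\mathrm E\|r_G\|^2. \tag{5}$$

Appendix B1 shows that $r_g$ exists. In the indicator case under Assumption 4(i), it is $r_g=XS^{-1}\Sigma_gb-\omega_gz$.

The number $\Gamma$ depends only on $\mathcal V$ and on the *design*, meaning the distribution of $(d,X)$. With these fixed, an *outcome model* is any specification of the potential outcomes that satisfies the assumptions.

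**Theorem 2 (Sharp Causal Interpretation).** *Under Assumptions 1 to 4:*

*(i) $|\tau-\mathrm E(\omega_GT_G)|\le\Gamma H_\perp$.*

*(ii) Let $\tilde\omega$ be any square-integrable weights, possibly negative, with $\mathrm E(\tilde\omega_G)=1$. Over outcome models with $H\le1$,*

$$\max|\tau-\mathrm E(\tilde\omega_GT_G)|=\sqrt{\Gamma^2+M^2\,\mathrm E[(\tilde\omega_G-\omega_G)^2]}.$$

*Hence $\omega$ is the unique minimax choice, up to null sets.*

*(iii) If $\Gamma>0$, some outcome model has $H=H_\perp=1$ and $T_g=\tau+\Gamma$ for every $g$. Hence $\tau$ is a convex combination of the $T_g$ in every outcome model if and only if $\Gamma=0$.*

*(iv) If $d$ takes finitely many values, then*

$$\Gamma^2\le M^2\sum_g\frac{\pi_g(1-\pi_g)}{\rho_g}.$$

*For every choice of shares, weights, and $M>0$, some design attains equality.*

*Proof.* See appendix B1. ∎

By part (i), the causal version of Theorem 1 is exact whenever the *effects* are affine in $z$, even if the outcomes are not. In the model of part (iii), all the $T_g$ coincide, so no weights can do better, even if chosen with knowledge of the potential outcomes. The next result identifies the designs in which the error always vanishes.

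**Corollary 1 (Exact Designs).** *Maintain Assumptions 1 to 4.*

*(i) Under Assumption 4(i), $\Gamma=0$ if and only if $\mathrm{Cov}(X,z\mid d)$ is almost surely $v_d$ times a fixed vector. This holds if the matrices $\mathrm{Var}(X\mid d=g)$ are proportional. It also holds if $d$ is independent of $X$ given a scalar linear index $\xi$, and $\mathrm E(X\mid\xi)$ is affine in $\xi$.*

*(ii) Under Assumption 4(ii), in the indicator case with all $e_g(X)=\mathrm P(d=g\mid X)$ positive, $\Gamma=0$ if and only if the vector $(e_g(X))_g$ takes exactly two values, up to null sets.*

*Proof.* See appendix B2. ∎

Part (i) covers probit, logit, ordered probit, and Tobit assignment with normal controls. In these designs the weights apply to the true effects, whatever the coefficients of the linear potential outcomes. When $\Gamma>0$, monotonicity still yields a bracket.

**Corollary 2 (Monotone Effects).** *Maintain Assumptions 1 to 4. Suppose there are baselines $\underline g$ and $\bar g$ such that, for every $a$, both $\mathrm E(\mu_a-\mu_{\underline g}\mid z,d=a)$ and $\mathrm E(\mu_{\bar g}-\mu_a\mid z,d=a)$ are nondecreasing in $z$. Then $T_{\bar g}\le\tau\le T_{\underline g}$.*

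*Proof.* Equation (B1) gives $T_g-\tau=\mathrm E[\mathrm{Cov}(z,\mu_d(X)-\mu_g(X)\mid d)]$. The covariance of $z$ with a nondecreasing function of $z$ is nonnegative. ∎

### D. Implications for Weight Reversal

Consider the indicator case. Hold the distribution of $X$ in each arm fixed and vary the shares, as happens when one arm is subsampled or reweighted. Weight reversal says that $\pi_g$ rises with $\rho_g$. With two arms, this means that the weight on the treated group's effect falls as that group grows. Formula (4) does not guarantee it, because the index itself moves with the shares.

Let $\dot\pi_g$ be the derivative of $\pi_g$ with respect to $\operatorname{logit}\rho_g$, with the other shares kept in fixed proportions. Say that the design has *overlap factor* $\kappa$ if all propensity scores are positive and

$$\frac{e_g(x)/e_a(x)}{e_g(x^*)/e_a(x^*)}\le\kappa\quad\text{for all arms }a,g\text{ and all }x,x^*.$$

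This condition does not depend on the shares.

**Theorem 3 (Group Sizes and OLS Weights).** *Consider designs in the indicator case that satisfy Assumptions 1 and 2.*

*(i) Let $(\rho_g)$ and $(\rho_g^*)$ be positive shares, and let $(\pi_g)$ and $(\pi_g^*)$ be probability vectors. Some within-arm distributions of $X$ give weights $(\pi_g)$ at the first shares and $(\pi_g^*)$ at the second if and only if*

$$\Bigg(\sum_g\sqrt{\pi_g\pi_g^*\frac{\rho_g}{\rho_g^*}}\Bigg)\Bigg(\sum_g\sqrt{\pi_g\pi_g^*\frac{\rho_g^*}{\rho_g}}\Bigg)\ge1. \tag{6}$$

*(ii) With overlap factor $\kappa$,*

$$1-2\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^2\le\frac{\dot\pi_g}{\pi_g(1-\pi_g)}\le1.$$

*Both bounds are best possible. If $\kappa\le17+12\sqrt2\approx33.97$, every $\pi_g$ is strictly increasing in its own share. For every larger $\kappa$ and every $J\ge2$, this fails in some saturated design with three strata.*

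*(iii) Let $J=2$ and $t=\rho_1/\rho_0$. With $K$ controls and nonsingular $\Sigma_0$ and $\Sigma_1$, the possible weight functions are exactly*

$$\pi_1(t)=\sum_{i=1}^{2N-1}(-1)^{i-1}\frac{t}{t+s_i},\qquad 1\le N\le K,\quad 0<s_1<\dots<s_{2N-1}.$$

*Proof.* See appendix B3. ∎

With two arms and positive weights, (6) is equivalent to

$$|\operatorname{logit}\pi_1^*-\operatorname{logit}\pi_1|\le|\operatorname{logit}\rho_1^*-\operatorname{logit}\rho_1|. \tag{7}$$

The algebra of OLS therefore limits how far the weights move, but not their direction. The direction comes from overlap. For example, a binary propensity score between $0.15$ and $0.85$ guarantees weight reversal for any controls, while a score between $0.1$ and $0.9$ does not.

For binary $d$, write $\rho=\rho_1$. Słoczyński's rule of thumb is $\tau\approx(1-\rho)\mathrm{ATT}+\rho\,\mathrm{ATU}$. He derives it for outcomes that are linear in $p(X)$, with $v_0=v_1$. Both conditions can be removed at a known cost. Let $R^2=\mathrm{Var}[p(X)]/[\rho(1-\rho)]$ be the fit of the linear probability model.

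**Proposition 1 (Rule of Thumb).** *Let $D=d$ be binary, and let Assumptions 1, 3, and 4(ii) hold. If $\mu_1(X)-\mu_0(X)$ lies in an interval of length $\ell$, then*

$$|\tau-(1-\rho)\mathrm{ATT}-\rho\,\mathrm{ATU}|\le R^2\ell.$$

*Equality is attainable for all $\rho,R^2\in(0,1)$.*

*Proof.* See appendix B4. ∎

### E. Related Work

Theorem 1 builds on Słoczyński (2022), who reduces the binary problem to the one-covariate result of Elder, Goddeeris, and Haider (2010). My proof adapts his second proof, which uses the variance weighting of group slopes (Deaton, 1997; Solon, Haider, and Wooldridge, 2015). The new steps are to choose one index for each coefficient and to label the components by their baseline.

Słoczyński also proves that the weights are monotone when the intercept of a linear propensity score shifts and the marginal distribution of $X$ stays fixed. Theorem 3 does not contradict this. It concerns the reweighting of groups, which is the experiment that he carries out in his applications.

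Angrist (1998) and Angrist and Krueger (1999) express $\tau$ as an average of covariate-specific effects for binary and ordered treatments in saturated models. Goldsmith-Pinkham et al. (2024) obtain the corresponding decomposition for several arms. Theorem 1 uses group-level parameters and needs no model for assignment. It does not remove contamination bias: the other arms enter through the indirect comparisons.

For binary treatments, Chattopadhyay and Zubizarreta (2023) show that OLS evaluates the interacted regression at a matrix-weighted average of the two covariate means. In that setting, Theorem 2(ii) says that Słoczyński's weights pick the point nearest to this average, in the Mahalanobis metric, on the line through the two means. Part (iv) is related to the ellipsoid bounds of Chamberlain and Leamer (1976). Bounding bias by the dispersion of effects is also an established idea. Kwon and Sun (2026) use it to conduct inference on a given average effect, whereas Theorem 2 finds the average that OLS approximates best.

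Finally, for a binary treatment with a linear propensity score, Corollary 2 is due to Humphreys (2025) and Tian et al. (2026). The identity in its proof extends Theorem 1(ii) of the latter paper.

## III. Numerical Applications

### A. A Treatment with Three Doses

The $T_g$ are contrasts of effects, and they can be negative when every increase in the dose is beneficial on average. One might hope for a stronger theorem, in which $\tau$ is a convex combination of the group-average effects of dose increases. No such theorem holds, even with three doses and a saturated model.

Take the design of section II.A, enter $d$ linearly, and let $y(0)=y(1)=0$ and $y(2)=4x-1$. The first step has no effect. The second has average effects $0$, $2$, and $0$ in the three groups. We have $p(0)=7/10$ and $p(1)=5/6$, so all potential outcomes are affine in $p(x)$. Summing over the sixteen units,

$$\tau=\frac{\sum[d-p(x)]y}{\sum[d-p(x)]^2}=\frac{-39/10+7/2}{164/15}=-\frac3{82}.$$

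Theorem 1 accounts for this value: the weights are $(1/2,1/4,1/4)$ and $(T_0,T_1,T_2)=(0,0,-6/41)$. Adding $g/100$ to each $y(g)$ makes every step strictly beneficial on average for every group, and $\tau$ remains negative.

### B. A Design in Which Larger Groups Get Larger Weights

Let $d$ be binary and control for three strata. Split the treated units equally between the first and second strata, and the untreated units equally between the second and third. The propensity scores are $1$, $\rho$, and $0$. Their variance is $(1-\rho)^2/4$ among the treated and $\rho^2/4$ among the untreated. The weight on the treated group's effect is therefore

$$\pi_0=\frac{(1-\rho)\rho^2}{(1-\rho)\rho^2+\rho(1-\rho)^2}=\rho.$$

At every $\rho$, each group's effect is weighted by that group's own share. This design attains equality in (7), in the direction opposite to weight reversal.

## IV. Conclusion

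The convex representation of OLS is not special to binary treatments. Each treatment coefficient is an average over baselines, with weights that can be computed without outcome data. These weights are also the best available, in the minimax sense, for the true causal effects, and $\Gamma$ measures their error exactly. Weight reversal is less general than the representation. It is guaranteed by an overlap factor of at most $17+12\sqrt2$, and by no larger factor.

## Appendix

## A. Proof of Theorem 1

Since $c_d=h(d)-m_d$, we have $\psi=c_d-(z-m_d)$. Hence every square-integrable $u$ satisfies

$$\mathrm E(\psi u)=\mathrm E(c_du)-\mathrm E[\mathrm{Cov}(z,u\mid d)]. \tag{A1}$$

First, take $u=1$ and $u=z$. By (2), the left side is zero in both cases, so $\mathrm E(c_d)=0$ and $\mathrm E(c_dm_d)=M^2$. Definition (3) then gives

$$\tau_g=\mathrm E(c_dy)-\gamma_gM^2.$$

Second, $v_g\gamma_g=\mathrm{Cov}(z,y\mid d=g)$, including when $v_g=0$. Therefore

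$$\omega_g\tau_g=\omega_g\mathrm E(c_dy)-\mathrm{Cov}(z,y\mid d=g).$$

The right side is integrable in $g$ by the Cauchy–Schwarz inequality. By (A1) with $u=y$, its mean is $\mathrm E(\psi y)=\tau$. This proves the theorem.

In the indicator case, apply (A1) to each component of $X$ to get $0=\Delta-Sb$. The matrix $S$ is the covariance matrix of the residual of $X$ on $(1,D)$, so it is nonsingular. Since $v_g=b^\top\Sigma_gb$, (4) follows. ∎

## B. Extensions

### B1. Proof of Theorem 2

*Preliminaries.* After identifying functions at distance zero, $\mathcal V$ is a Hilbert space under $\langle\cdot,\cdot\rangle$. To see this with finitely many arms, let $\mathcal F$ be the finite-dimensional space of functions of $d$. The isometry $u\mapsto u-\mathrm E(u\mid d)$ maps $\mathcal V$ onto the orthogonal complement of $\mathcal F$ in the closed subspace $\mathcal V+\mathcal F$ of $L^2$. With infinitely many values, use $\mathrm{Var}(u)=\min_t\mathrm E(u-t)^2$. The density bounds then make $\mathrm{Var}(u\mid d=g)$, $\|u\|^2$, and $\mathrm{Var}(u)$ uniformly equivalent.

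In both cases $\mathrm{Var}(u\mid d=g)\le C\|u\|^2$ for a constant $C$. So there are uniformly bounded, positive self-adjoint operators $B_g$ with

$$\langle B_gu_1,u_2\rangle=\mathrm{Cov}(u_1,u_2\mid d=g),\qquad \mathrm E(B_G)=I.$$

The solution of (5) is $r_g=B_gz-\omega_gz$. Since $\|z\|^2=M^2$, it satisfies $\langle r_g,z\rangle=0$ and $\mathrm E(r_G)=0$. Every square-integrable map $g\mapsto\mu_g$ into this space arises from an outcome model: choose a centered, jointly measurable version and put $y(g)=\mu_g(X)$.

Next, $\mathrm E(\psi u)=0$ for all $u\in\mathcal V$. In case (i) this follows from (2). In case (ii), $\mathrm E(\psi\mid X)$ is affine in $X$ and orthogonal to $(1,X)$, so it is zero. Applying (A1) to $\mu_g(X)$ and to $y$, and using Assumption 3, gives

$$T_g=\mathrm E(c_dy)-\langle z,\mu_g\rangle,\qquad \tau=\mathrm E(c_dy)-\mathrm E\langle B_Gz,\mu_G\rangle. \tag{B1}$$

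*Parts (i) and (ii).* Put $\tilde r_g=r_g+(\omega_g-\tilde\omega_g)z$, and let $\bar\mu\in\mathcal V$ be the average of $\mu_G$ over $G$. Since $\mathrm E(\tilde r_G)=0$, (B1) yields

$$\mathrm E(\tilde\omega_GT_G)-\tau=\mathrm E\langle\tilde r_G,\mu_G-\bar\mu\rangle. \tag{B2}$$

Moreover,

$$\mathrm E\|\mu_G-\bar\mu\|^2=H^2,\qquad \mathrm E\|\tilde r_G\|^2=\Gamma^2+M^2\mathrm E[(\tilde\omega_G-\omega_G)^2].$$

The Cauchy–Schwarz inequality gives the upper bound in (ii), and taking $\mu_g$ to be a constant multiple of $\tilde r_g$ attains it.

If $\tilde\omega=\omega$, then $\tilde r_g=r_g$ is orthogonal to $z$. In (B2) we may then replace $\mu_G-\bar\mu$ by its component orthogonal to $z$, whose mean squared norm is $H_\perp^2$. This proves (i).

*Part (iii).* Take $\mu_g=r_g/\Gamma$, so that $H=H_\perp=1$. By (B1), $T_g=\mathrm E(c_dy)$ and $\tau=\mathrm E(c_dy)-\Gamma$. If instead $\Gamma=0$, part (i) supplies the convex combination.

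*Part (iv).* The operators $A_g=\rho_gB_g$ are positive and sum to $I$, so $A_g^2\preceq A_g$. Also $\langle A_gz,z\rangle=\pi_gM^2$. Thus

$$\rho_g^2\|r_g\|^2=\|A_gz\|^2-\pi_g^2M^2\le M^2\pi_g(1-\pi_g).$$

Divide by $\rho_g$ and sum to obtain the bound.

For equality, take the indicator case under Assumption 4(i), with $K=J$. Let $\rho_g\Sigma_g$ be the projection onto coordinate $g$, and let $\Delta_g=M\sqrt{\pi_g}$. Then $S=I$, (4) returns the given $M$ and $\pi_g$, and $A_g^2=A_g$. Here and below, prescribed means and covariances can be realized by normal distributions, possibly degenerate. ∎

### B2. Proof of Corollary 1

*Part (i).* By (5), $\Gamma=0$ means that $\mathrm{Cov}(X,z\mid d)=\omega_d\,\mathrm E[\mathrm{Cov}(X,z\mid d)]$ almost surely. This is equivalent to the stated condition, and it is immediate for proportional covariance matrices.

In the single-index case, $X-\mathrm E(X\mid\xi)$ has mean zero given $(\xi,d)$. The residual of $D_1$ on $(1,D_{-1},\xi)$ is therefore orthogonal to $X$, so $z$ is a nonzero multiple of $\xi$. Hence $\mathrm E(X\mid z,d)$ is an affine function of $z$ alone, and $\mathrm{Cov}(X,z\mid d)$ equals its slope times $v_d$.

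*Part (ii).* Put $\phi_g=e_g(X)(z-m_g)$ and $q=\sum_g\phi_g$. Since $\rho_g\mathrm{Cov}(z,u\mid d=g)=\mathrm E(\phi_gu)$ for all $u\in\mathcal V$, we have $\Gamma=0$ if and only if, almost surely,

$$e_g(z-m_g)=\pi_gq\quad\text{for every }g. \tag{B3}$$

From $\mathrm E(\psi\mid X)=0$ we get $z=\sum_ge_gh(g)$. Therefore

$$q=\sum_ge_gc_g=e_j/\rho_j-e_k/\rho_k.$$

Also $m_j-m_k=\mathrm E(c_dm_d)=M^2>0$. So $z$ is nonconstant, and positivity of $e_g$ implies $\pi_g>0$ for every $g$.

Suppose (B3) holds. Then $q\ne0$, since $q=0$ would force $m_j=z=m_k$. It follows that $z\ne m_g$ and $e_g=\pi_gq/(z-m_g)$. Substitution into the expression for $q$ gives

$$(z-m_j)(z-m_k)=\omega_j(z-m_k)-\omega_k(z-m_j).$$

This quadratic has at most two roots. Since $\sum_ge_g=1$, each root determines the vector $(e_g)_g$. Both roots occur, with different vectors, because $z$ is a nonconstant function of that vector.

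Conversely, suppose the vector takes two values. Each $\phi_g$ is then a mean-zero function of the two-valued variable $z$, so it is a multiple of $z-\mathrm E(z)$. The multiple is proportional to $\mathrm E(\phi_gz)=\rho_gv_g$, which gives (B3). ∎

### B3. Proof of Theorem 3

For the design, Assumptions 1 and 2 say that $S$ is nonsingular and $\Delta\ne0$. These conditions hold at all positive shares if they hold at one.

*Part (i).* Put

$$k_g=\sqrt{\frac{\pi_g\pi_g^*}{\rho_g\rho_g^*}},\qquad Q=\sum_g\rho_gk_g,\qquad Q^*=\sum_g\rho_g^*k_g.$$

Then (6) says that $QQ^*\ge1$. Stars denote quantities at the second set of shares.

For necessity, (4) and the Cauchy–Schwarz inequality give $b^\top\Sigma_gb^*\le MM^*k_g$. Since $Sb=S^*b^*=\Delta$,

$$M^{*2}=b^\top Sb^*\le MM^*Q,\qquad M^2=b^\top S^*b^*\le MM^*Q^*.$$

Multiplying these inequalities gives $QQ^*\ge1$.

For sufficiency, put $\zeta=(QQ^*)^{-1/2}\le1$ and take

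$$\Sigma_g=\begin{pmatrix}\pi_g/\rho_g&\zeta k_g\\ \zeta k_g&\pi_g^*/\rho_g^*\end{pmatrix},\qquad \Delta=\begin{pmatrix}1\\ \zeta Q\end{pmatrix}.$$

Each $\Sigma_g$ is positive semidefinite. The first column of $S$ is $\Delta$, and the second column of $S^*$ is $(\zeta Q^*,1)^\top=\Delta/(\zeta Q)$. If $S$ is nonsingular, then $b=(1,0)^\top$ and $b^*=(0,\zeta Q)^\top$, and (4) gives the required weights.

If $S$ is singular, it has rank one and each $\Sigma_g$ is a multiple of it. Then $\pi_g^*/\rho_g^*$ is proportional to $\pi_g/\rho_g$. A single control with variances $\pi_g/\rho_g$ and a nonzero mean difference gives both sets of weights.

To obtain (7), let $x$ and $x_\rho$ be its left and right sides. Expanding the product gives

$$QQ^*-1=2\sqrt{\pi_0\pi_1\pi_0^*\pi_1^*}\,[\cosh(x_\rho/2)-\cosh(x/2)].$$

*Part (ii).* The weights in (4) do not change when all shares are rescaled. We may therefore treat the $\rho_g$ as free variables and compute $\dot\pi_g$ by applying $\rho_g\,\partial/\partial\rho_g$. Let $A_g=S^{-1}\rho_g\Sigma_g$, which is self-adjoint for the norm $\|x\|_S^2=x^\top Sx$. The derivatives of $b$, $M^2$, and $\rho_gb^\top\Sigma_gb$ are, respectively,

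$$-A_gb,\qquad -\pi_gM^2,\qquad \pi_gM^2-2\|A_gb\|_S^2.$$

The quotient rule gives

$$\dot\pi_g=\pi_g(1-\pi_g)-2\sigma_g^2,\qquad \sigma_g^2=\frac{\|A_gb\|_S^2}{M^2}-\pi_g^2=\frac{\|A_gb-\pi_gb\|_S^2}{M^2}. \tag{B4}$$

This proves the upper bound, which is attained whenever $K=1$.

By overlap, the density of $X$ in arm $a$ relative to arm $g$ lies in $[l_a,\kappa l_a]$ for some $l_a>0$. A variance is a minimized mean square, so $l_a\Sigma_g\preceq\Sigma_a\preceq\kappa l_a\Sigma_g$. With $L=\sum_{a\ne g}\rho_al_a$, the eigenvalues of $A_g$, and hence $\pi_g$, lie between

$$x_-=\frac{\rho_g}{\rho_g+\kappa L}\qquad\text{and}\qquad x_+=\frac{\rho_g}{\rho_g+L}.$$

Put $U=\sqrt{x_+(1-x_-)}$ and $V=\sqrt{x_-(1-x_+)}$. Then $U/V=\sqrt\kappa$, and $U+V\le1$ by the Cauchy–Schwarz inequality. As in the variance bound of Bhatia and Davis (2000), positivity of $(x_+I-A_g)(A_g-x_-I)$ gives

$$\begin{aligned}\sigma_g^2&\le(x_+-\pi_g)(\pi_g-x_-)\\&=(U^2+V^2)\pi_g(1-\pi_g)-x_+x_-(1-\pi_g)^2-(1-x_+)(1-x_-)\pi_g^2\\&\le(U-V)^2\pi_g(1-\pi_g).\end{aligned}$$

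The last step is the arithmetic–geometric mean inequality. Finally,

$$U-V\le\frac{U-V}{U+V}=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}=:\chi,$$

and (B4) gives the lower bound.

We have $2\chi^2\le1$ exactly when $\kappa\le(1+\sqrt2)^4=17+12\sqrt2$. In that range, $\pi_g$ is a nondecreasing rational function of the free variable $\rho_g\in(0,\infty)$. It runs from $0$ to $1$, because $x_-\le\pi_g\le x_+$. It is therefore strictly increasing.

For sharpness, let $X$ indicate the first two of three strata. For small $\eta>0$, give these strata probabilities $(\eta\sqrt\kappa,\eta)$ in arm $j$ and $(\eta,\eta\sqrt\kappa)$ in every other arm. The likelihood ratios are $\sqrt\kappa$, $1/\sqrt\kappa$, and $1$, so the overlap factor is $\kappa$. For $\kappa>1$, $\Delta$ is a nonzero multiple of $(1,-1)^\top$. At $\rho_j=1/2$, as $\eta\to0$,

$$\frac S\eta\to\frac{1+\sqrt\kappa}{2}I,\qquad A_j\to\frac{\mathrm{diag}(\sqrt\kappa,1)}{1+\sqrt\kappa}.$$

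Hence $\pi_j\to1/2$ and $\sigma_j^2\to\chi^2/4$. By (B4), $\dot\pi_j/[\pi_j(1-\pi_j)]\to1-2\chi^2$, which is negative when $\kappa>17+12\sqrt2$.

*Part (iii).* Let $\Phi(t)=\Delta^\top(\Sigma_0+t\Sigma_1)^{-1}\Delta$. By (4), $\pi_1(t)=-t\Phi'(t)/\Phi(t)$. Change coordinates so that $\Sigma_1=I$ and $\Sigma_0$ is diagonal. Collecting equal eigenvalues and dropping zero terms gives

$$\Phi(t)=\sum_{i=1}^N\frac{a_i}{t+s_{2i-1}},\qquad a_i>0,\quad 0<s_1<s_3<\dots<s_{2N-1},\quad N\le K.$$

There is a zero $-s_{2i}$ between each pair of consecutive poles. The numerator has degree $N-1$, so these are all the zeros, and

$$\Phi(t)=C\,\frac{\prod_{i=1}^{N-1}(t+s_{2i})}{\prod_{i=1}^N(t+s_{2i-1})},\qquad C>0.$$

Logarithmic differentiation gives the stated formula.

Conversely, take any increasing positive $s_i$. The residue of this ratio at $-s_{2i-1}$ has $i-1$ negative factors in both its numerator and its denominator, so it is a positive number $a_i$. Choose $\Sigma_1=I$, $\Sigma_0=\mathrm{diag}(s_1,s_3,\dots,s_{2N-1})$, and $\Delta_i=\sqrt{a_i}$. If $N<K$, add $K-N$ controls that are independent of everything else. ∎

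### B4. Proof of Proposition 1

Write $p=p(X)=\mathrm E(d\mid X)$ and $\delta=\mu_1(X)-\mu_0(X)$. Conditioning on $X$ in (2) gives Angrist's (1998) formula,

$$\tau=\frac{\mathrm E[p(1-p)\delta]}{\mathrm E[p(1-p)]}.$$

In particular, $|\delta-\tau|\le\ell$. Also $\mathrm{ATT}=\mathrm E(p\delta)/\rho$ and $\mathrm{ATU}=\mathrm E[(1-p)\delta]/(1-\rho)$. Multiply the identity

$$(1-\rho)^2p+\rho^2(1-p)=p(1-p)+(p-\rho)^2$$

by $(\delta-\tau)/[\rho(1-\rho)]$ and take expectations. The first term on the right has mean zero, so

$$(1-\rho)\mathrm{ATT}+\rho\,\mathrm{ATU}-\tau=\frac{\mathrm E[(p-\rho)^2(\delta-\tau)]}{\rho(1-\rho)}.$$

The absolute value of the right side is at most $R^2\ell$.

For equality, take three strata with scores $0$, $\rho$, and $1$, and with probabilities $R^2(1-\rho)$, $1-R^2$, and $R^2\rho$. This design has the given $\rho$ and $R^2$. Let $\delta=0$ in the middle stratum and $\delta=\ell$ in the others. Then $\tau=0$ and the right side equals $R^2\ell$. ∎

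## References

Angrist, J. D. (1998). Estimating the labor market impact of voluntary military service using Social Security data on military applicants. *Econometrica*, 66:249–288.

Angrist, J. D. and Krueger, A. B. (1999). Empirical strategies in labor economics. In *Handbook of Labor Economics*, volume 3A. Elsevier.

Bhatia, R. and Davis, C. (2000). A better bound on the variance. *American Mathematical Monthly*, 107:353–357.

Chamberlain, G. and Leamer, E. E. (1976). Matrix weighted averages and posterior bounds. *Journal of the Royal Statistical Society, Series B*, 38:73–84.

Chattopadhyay, A. and Zubizarreta, J. R. (2023). On the implied weights of linear regression for causal inference. *Biometrika*, 110:615–629.

Deaton, A. (1997). *The Analysis of Household Surveys*. Johns Hopkins University Press.

Elder, T. E., Goddeeris, J. H., and Haider, S. J. (2010). Unexplained gaps and Oaxaca–Blinder decompositions. *Labour Economics*, 17:284–290.

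Goldsmith-Pinkham, P., Hull, P., and Kolesár, M. (2024). Contamination bias in linear regressions. *American Economic Review*, 114:4015–4051.

Humphreys, M. (2025). Bounds on the fixed effects estimand in the presence of heterogeneous assignment propensities. *Journal of Causal Inference*. doi:10.1515/jci-2024-0040.

Kwon, S. and Sun, L. (2026). Estimating treatment effects under bounded heterogeneity. arXiv:2510.05454.

Słoczyński, T. (2022). Interpreting OLS estimands when treatment effects are heterogeneous: Smaller groups get larger weights. *Review of Economics and Statistics*, 104:501–509. arXiv:1810.01576.

Solon, G., Haider, S. J., and Wooldridge, J. M. (2015). What are we weighting for? *Journal of Human Resources*, 50:301–316.

Tian, P., Yang, F., and Ding, P. (2026). Introducing the CP-plot for causal inference with observational studies. arXiv:2606.11715.
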